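\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{dfn}{\par\bigskip\noindent{\bf Definition}\ }{\par\bigskip}
\newenvironment{rem}{\par\bigskip\noindent{\bf Remark}\ }{\par\bigskip}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof:}\ }{\hfill$\square$\par\bigskip}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\sthree}{\mathbb S^3}

\begin{document}

\begin{center}
{\Large\bf Flypes and Transfers \\[1ex]
for Alternating 4-Regular Graphs} \\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{2ex}

\begin{abstract}
Sawollek proved Tait's flyping conjecture for ambient isotopy of
4-regular graphs in $\sthree$, assuming that every smoothing of the
vertices is a reduced, alternating, prime link diagram. It is shown here
that primality has to be tested at only three vertices at a time, and
that every diagram with minimal crossing number is then reached by
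flypes. For diagrams that are prime merely in the usual sense, flypes and
one further move suffice, provided that no two vertices lie on the same
face or on adjacent faces. This distance condition is sharp.
\end{abstract}

\section*{Introduction}

Tait's flyping conjecture reduces the classification of prime alternating
links to a single move on diagrams. It was proved by Menasco and
Thistlethwaite \cite{flype}, whose work also covers 4-regular graphs with
rigid vertices. Kindred gave a geometric proof \cite{kin1} and an
extension to virtual links \cite{kin2}. Versions for tangles with fixed
end points are due to Sundberg and Thistlethwaite \cite{sund} and to
McKay and Meier \cite{mcm}.

Under ambient isotopy the edges at a vertex may be braided, which none of
these results allows. Sawollek \cite{saw} treated this case for diagrams
all of whose smoothings are reduced, alternating, and prime. He pointed
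out that this notion of primality is not the natural one, and he showed by
an example that it cannot simply be omitted. His theorem appears to be the
best one known.

Two stronger theorems are proved in this article. In both, the smoothings
are assumed to be connected, reduced, and alternating, but not to be
prime. Sawollek's primality excludes every curve that separates crossings
and meets the diagram in two ordinary points and any number of vertices.
Theorem \ref{main} excludes only four types of such curves, each through
at most three vertices. It concludes that {\em every} diagram with
minimal crossing number is obtained by flypes. Theorem \ref{second}
assumes primality in the usual sense. It shows that flypes and one more
move, the {\em transfer}, connect all diagrams of the kind considered, as
long as the vertices lying on such curves are neither on a common face nor
on adjacent faces. This includes all graphs with one vertex, that is,
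tangles whose end points are free to move.

Examples show that the distance condition is optimal and that the types
of curves with one and two vertices in Theorem \ref{main} must be
excluded. Whether the type with three vertices must be excluded remains
open. A full set of moves for arbitrary positions of the vertices is not
obtained, and vertices of higher degree are not considered.

The idea of filling vertices with rational tangles and comparing Kauffman
polynomials is taken from \cite{saw}, but no result of that paper is used.
The $z$-degree employed there is replaced by Thistlethwaite's formula
\cite{adeq} for the outermost terms of the polynomial, which involves no
cancellation.

Sections \ref{diagrams} to \ref{properties} introduce Tait graphs, the
twisting at a vertex, and the classes of diagrams considered. The theorems
and examples are given in section \ref{mainsec}. In section \ref{outer} it
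is shown that twisting at a vertex forces a decomposition of the Tait
graph, and the theorems are deduced from this in sections \ref{proofone}
and \ref{prooftwo}.

\section{Graph Diagrams and Tait Graphs}
\label{diagrams}

A {\em graph diagram} is a regular diagram, on the 2-sphere, of a
4-regular graph in $\sthree$. Loops, multiple edges, and circles without
vertices are allowed. Diagrams are identified under orientation preserving
homeomorphisms of the sphere. A point of a diagram is {\em ordinary} if it
is neither a crossing nor a vertex.

{\em Ambient isotopy} is generated by the Reidemeister moves I--III, by
move IV, which slides a strand over or under a vertex, and by move V,
which adds or removes a crossing of two neighbouring edges next to a
vertex. For {\em rigid vertex isotopy}, move V is replaced by move VI,
which turns a vertex over and creates a crossing on either side of it.
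Ambient isotopy corresponds to orientation preserving homeomorphisms of
$\sthree$, and rigid vertex isotopy to those which respect a small flat
disk around each vertex \cite{kauf89}.

Let the faces of a connected graph diagram $D$ be coloured black and white
like a checkerboard. The {\em Tait graph} $G$ has a {\em node} in every
black face and an edge through every crossing and every vertex of $D$.
These edges of $G$ are called crossings and vertices as well. Each crossing
receives a sign in the usual way. Interchanging the colours replaces $G$
by its dual $G^*$ and reverses all signs. The two {\em smoothings} of a
vertex $v$ correspond to the deletion $G\setminus v$ and the contraction
$G/v$.

A {\em bond} of $G$ is a minimal edge cut, that is, a cycle of $G^*$. The
{\em blocks} of a loopless graph $H$ are its bridges and its maximal
2-connected subgraphs, where two parallel edges count as 2-connected. Their
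number is denoted by $b(H)$.

\section{Tangles, and Twisting at Vertices}
\label{tangles}

A {\em tangle} is a part of a graph diagram in a disk with four ends NW,
NE, SE, SW. When its left and right faces are black, it gives a
{\em network}, a graph with these two faces as terminals. Placing two
tangles side by side gives $S+T$, and placing $S$ above $T$ gives $S*T$.
The networks are then connected in series and in parallel, respectively.
The single crossing of sign $\varepsilon$ is written $[\varepsilon]$. Let
$S^h$ and $S^d$ denote $S$ turned over about the horizontal axis and about
the NW--SE diagonal.

A {\em flype} replaces $[\varepsilon]+S$ by $S^h+[\varepsilon]$, or
conversely. It is a rigid vertex isotopy. If the colouring is carried
along, it preserves the signs, the number of nodes, and the cycles of the
Tait graph as sets of edges. There is a second rigid vertex isotopy,
\begin{equation}
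\label{absorb}
(S*[\varepsilon])+[-\varepsilon] \;\cong\; S^d*[-\varepsilon],
\end{equation}
familiar from the normal form of rational tangles (compare \cite{kl}). To
verify it, regard $+[1]$ and $*[1]$ as the braids $\sigma_1$ and
$\sigma_2^{-1}$ on the ends NE, SE, SW. Then (\ref{absorb}) reads
$\sigma_2^{-\varepsilon}\sigma_1^{-\varepsilon}
=\Delta^{-\varepsilon}\sigma_2^{\varepsilon}$, and the half twist
$\Delta=\sigma_1\sigma_2\sigma_1$ turns $S$ over about the diagonal.

\begin{dfn}
A {\em ladder} of sign $\varepsilon$ and length $d\geq 0$ is an operation
$\beta(R)=o_1(o_2(\cdots o_d(R)))$ on tangles, where each $o_i$ is either
the {\em series} step $R\mapsto R+[\varepsilon]$ or the {\em parallel}
step $R\mapsto R*[\varepsilon]$. The {\em first} step is $o_1$. The ladder
$\beta^{-1}$ has the same steps in reverse order and with opposite sign.
\end{dfn}

Thus $\beta(\beta^{-1}(R))$ reduces to $R$ by moves of type II. Replacing a
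vertex $v$ by $\beta(v)$ is a sequence of moves of type V. The link diagram
obtained by replacing each vertex $v$ of $D$ with a tangle $R_v$ without
vertices is written $D(R_v)$. The following lemma is a form of the
transformation tangles of \cite{saw}.

\begin{lemma}
\label{ladder}
Let $D$ and $D'$ be ambient isotopic, where $D$ is connected and coloured.
Then there are ladders $\beta_v$ such that replacing every vertex $v$ of
$D$ by $\beta_v(v)$ gives a diagram that is rigid vertex isotopic to $D'$.
Moreover, the vertex disks can be identified by rotations in space, and an
integer $\tau$ can be chosen, such that the following holds for all tangles
$R_v$ without vertices. The diagrams $D(\beta_v(R_v))$ and $D'(R_v)$
represent the same link, and the writhe of the first exceeds that of the
second by $\tau$.
\end{lemma}

\begin{proof}
A homeomorphism between the two graphs may be assumed to respect small
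balls around the vertices. On the boundary of the ball at $v$, each diagram
determines a circle through the four points of the graph. Up to isotopy,
such a circle is given by the slopes of its two smoothings, and these form
an edge of the Farey tessellation.

Let the edge given by $D$ be $\{0,\infty\}$, with $0$ for contraction and
$\infty$ for deletion. A series step acts on slopes by
$r\mapsto r+\varepsilon$, and a parallel step by
$r\mapsto r/(1+\varepsilon r)$. Every Farey edge is reached from
$\{0,\infty\}$ by exactly one ladder, whose steps cross the triangles
between the two edges. Let $\beta_v$ lead to the edge given by $D'$. After
these ladders have been inserted the circles agree, so the homeomorphism
can be made to respect the vertex disks.

Now follow a rigid vertex isotopy with tangles in place of the vertices.
Moves II--IV and VI preserve the link and the writhe, and move VI turns a
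tangle over. Move I changes the writhe by an amount that does not depend on
the tangles.
\end{proof}

\section{Properties of Graph Diagrams}
\label{properties}

\begin{dfn}
A graph diagram is {\em strongly alternating} if every link diagram
obtained by smoothing all of its vertices is connected, reduced, and
alternating.
\end{dfn}

The term follows Lickorish and Thistlethwaite \cite{lt}. Such a diagram is
always coloured so that its crossings are positive. An isthmus is a loop or
a bridge of the Tait graph, and a vertex that is a loop or a bridge has a
disconnected smoothing. Therefore a connected diagram whose crossings are
all positive is strongly alternating if and only if
\begin{equation}
\label{strong}
\mbox{every cycle and every bond of $G$ contains at least two crossings.}
\end{equation}

\begin{dfn}
A {\em cut} is a simple closed curve with crossings on both sides that
meets the diagram transversally in two ordinary points and otherwise only
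in vertices, where it passes from a corner to the opposite corner. The two
ordinary points divide it into a black and a white arc. It has {\em type}
$(i,j)$, $i\leq j$, if these arcs contain $i$ and $j$ vertices in some
order. A strongly alternating diagram is {\em prime} if it has no cut of
type $(0,0)$.
\end{dfn}

By (\ref{strong}), being prime means that $G$ is 2-connected. A cut of type
$(i,j)$ becomes a curve of a connected sum once its $i+j$ vertices have been
smoothed suitably. The hypothesis of \cite{saw} says that the diagram is
strongly alternating and has {\em no cut at all}.

\begin{dfn}
The {\em distance} of two vertices is the least number of ordinary points
on an arc that joins them and avoids all crossings and all other vertices.
\end{dfn}

So the distance is at least two if and only if no face at one vertex is
equal or adjacent to a face at the other.

The next theorem collects the classical results of \cite{mena},
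\cite{kauf87}, \cite{mura}, \cite{span}, and \cite{flype}.

\begin{thm}
\label{classical}
A connected alternating link diagram represents a non-split link. If a link
diagram $L$ is reduced, alternating, and prime, then every diagram of the
same link with at most as many crossings arises from $L$ by flypes.
\end{thm}

\section{Tait's Flyping Conjecture}
\label{mainsec}

The version for rigid vertices goes back to \cite{flype}. Since conventions
on primality differ, the form needed here is derived from Theorem
\ref{classical}. A similar device is used in \cite{mcm}.

\begin{thm}
\label{rigid}
Let $D$ be prime and strongly alternating. Then every diagram $D'$ that is
rigid vertex isotopic to $D$ and has at most as many crossings arises from
$D$ by flypes.
\end{thm}

\begin{proof}
Let $W$ be a tangle with positive crossings whose network is a wheel with
one edge removed, the ends of that edge being the terminals. Let $W$ have
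more crossings than $G$ has edges. Fill every vertex of $D$ with $W$, and
every vertex of $D'$ with the corresponding rotated copy. By Theorem
\ref{classical} the resulting link diagrams are connected by flypes.

A flype at a crossing $x$ divides the other crossings into two tangles. If
one of these is empty, the flype does nothing or turns the whole diagram
over, and this can also be done at any crossing of the graph diagram.
Otherwise $x$ and the two tangles are three networks in series or in
parallel. As a wheel is 3-connected, each copy of $W$ then lies inside one
of the two tangles, and the flype comes from a flype of the graph diagram.

Hence flypes transform $D$ into a diagram that agrees with $D'$ after
filling. The copies of $W$ can be recognized as the only 3-connected
components of their size in the Tait graph. So the graph diagrams agree as
well.
\end{proof}

The first main result is proved in section \ref{proofone}.

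\begin{thm}
\label{main}
Let $D$ be a strongly alternating graph diagram without cuts of the types
$(0,0)$, $(0,1)$, $(1,1)$, $(1,2)$. Then every diagram that is ambient
isotopic to $D$ and has at most as many crossings arises from $D$ by
flypes.
\end{thm}

All strongly alternating diagrams of a graph have the same number of
crossings (see \cite{alt}, or Lemma \ref{equal} below). So Theorem
\ref{main} contains Theorem 4 and Corollary 5 of \cite{saw}. For cuts of
type $(0,1)$ a further move is needed.

\begin{dfn}
Let $\ell\geq 2$, and let $D$ be obtained from the tangle
\[ (S_1*[\varepsilon])+\ldots+(S_\ell*[\varepsilon])+v \]
by joining the two upper and the two lower ends, where $v$ is a vertex. A
{\em transfer at $v$} replaces the $i$-th summand by $S_i^d*[-\varepsilon]$
for odd $i$, and by $(S_i^d*[-\varepsilon])^h$ for even $i$.
\end{dfn}

\begin{lemma}
\label{transfer}
A transfer is an ambient isotopy. Its ladder at $v$ consists of $\ell$
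series steps of sign $-\varepsilon$, and its other ladders are empty. If
$D$ is prime and strongly alternating, then so is the resulting diagram.
\end{lemma}

\begin{proof}
Insert $\ell$ crossings $[-\varepsilon]$ to the left of $v$. Use
(\ref{absorb}) to absorb the first of them into the last summand, flype the
next one past this summand and absorb it into the preceding one, and so on.
The $i$-th summand is turned over $i-1$ times.

For the last claim let $\varepsilon=1$, the other case being dual. Write
$x_i$ for the crossing beside $S_i$, and $\parallel$ and $+$ for parallel
and series connection. The Tait graphs before and after the transfer, both
with positive crossings, are
\begin{equation}
\label{shapes}
\begin{array}{ll}
G: & v,\ S_1\parallel x_1,\ \ldots,\ S_\ell\parallel x_\ell
\quad\mbox{joined cyclically in series,}\\[0.5ex]
G_1: & v,\ S_1+x_1,\ \ldots,\ S_\ell+x_\ell
\quad\mbox{joined in parallel.}
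\end{array}
\end{equation}
Here the colours at $v$ have been interchanged, and those inside each $S_i$
have been carried along. By (\ref{strong}) for $G$, the terminals of $S_i$
are connected in $S_i$, and every path between them and every edge cut
separating them contains a crossing. It follows that $G_1$ is 2-connected
and satisfies (\ref{strong}).
\end{proof}

The second main result is proved in section \ref{prooftwo}.

\begin{thm}
\label{second}
Let $D$ and $D'$ be ambient isotopic, strongly alternating graph diagrams.
Let $D$ be prime, and let any two vertices of $D$ that lie on cuts have
distance at least two. Then $D'$ arises from $D$ by flypes and transfers,
with at most one transfer at each vertex.
\end{thm}

This theorem, too, contains Corollary 5 of \cite{saw}. Suppose that no two
vertices of an alternating diagram share a face and that $G$ is
2-connected. Then (\ref{strong}) only says that no crossing forms a cycle or
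a bond with a vertex. Such a crossing could be removed by a flype and a
move of type V, so in this case no avoidable assumption on $D$ is left
apart from the distance.

\begin{cor}
Let $D$ be a prime, strongly alternating diagram with one vertex. Then the
strongly alternating diagrams of the same graph form at most two classes
under flypes.
\end{cor}

\begin{proof}
In (\ref{shapes}), $\ell=b(G\setminus v)$, and $G/v$ is 2-connected. So all
transfers that are possible after flyping $D$ have the same ladder. Apply
Theorems \ref{second} and \ref{rigid}.
\end{proof}

\begin{rem}
\begin{enumerate}
\item Let $G$ be a wheel in which two non-consecutive spokes are vertices.
The diagram has a cut of type $(0,2)$, so \cite{saw} does not apply to it,
but Theorem \ref{main} does.

\item Type $(0,1)$ cannot be omitted in Theorem \ref{main}, and transfers
cannot be omitted in Theorem \ref{second}. For $\ell=2$ and $S_1=S_2=[1]$
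the graphs (\ref{shapes}) have three and four nodes, so the diagrams are
not related by flypes. Compare the example in \cite[section 4]{saw}.

\item Type $(1,1)$ cannot be omitted in Theorem \ref{main}, and distance one
cannot be allowed in Theorem \ref{second}. Consider 3-braids, put
$x=\sigma_1$ and $y=\sigma_2^{-1}$, and let $u_i$ be a vertex in the place
of $\sigma_i$. Move V and the relation $\Delta u_1=u_2\Delta$ give
\[ yu_1y\;\cong\;\sigma_2^{-1}\sigma_1^{-1}u_1\sigma_1^{-1}\sigma_2^{-1}
\;\cong\;\sigma_1\Delta^{-1}u_1\Delta^{-1}\sigma_1
\;\cong\;\Delta^{-2}xu_2x. \]
As $\Delta^2$ is central, the closures $D$ and $D'$ of
\[ (yu_1y)\,xy\,(xu_2x)\,yx \quad\mbox{and}\quad (xu_2x)\,xy\,(yu_1y)\,yx \]
are ambient isotopic. In both, the vertices share no face, and no vertex
lies in a cycle or bond with two edges. So both are strongly alternating.
The two vertices of $D$ have distance one, and its Tait graph is the wheel
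with five spokes. This graph is 3-connected and stays so under flypes.
Hence $D$ has no cut of type $(0,0)$ or $(0,1)$, and no transfer ever
becomes possible. But the Tait graph of $D'$ has parallel edges.
\end{enumerate}
\end{rem}

\section{Outermost Terms of the Kauffman Polynomial}
\label{outer}

Let $\Lambda_L(a,z)=\sum u_{rs}a^rz^s$ be the regular isotopy version of
the Kauffman polynomial \cite{kauf90}. Multiplied by $a$ to the power minus
the writhe, it is a link invariant. For a diagram $L$ with $n=n(L)$
crossings put
\[ \phi_L(t)=\sum_i u_{i,\,n-i}\,t^i . \]
The signs of crossings are normalized so that a curl which is a positive
bridge contributes the factor $a$. The Tutte polynomial of a graph $H$ is
denoted by $\chi_H$, and $f(H)=\chi_H(t,0)$. The following theorem is due to
Thistlethwaite \cite{this}, \cite{adeq}; see \cite[section 2.4]{giam} for
an exposition.

\begin{thm}
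\label{critical}
Let $L$ be a connected link diagram with $n\geq1$ crossings. Let $\Gamma$ be
its Tait graph for either colouring, and let $\Gamma^-$ be the subgraph of
negative edges. Then $u_{rs}=0$ whenever $|r|+s>n$, and
\[ \phi_L(t)=f(\Gamma/\Gamma^-)\cdot\chi_{\Gamma^-}(0,t). \]
\end{thm}

Some standard facts are needed. The polynomials $f(H)$ and $\chi_H(0,t)$
have non-negative coefficients and are multiplicative over blocks. The first
vanishes exactly if $H$ has a loop, the second exactly if $H$ has a bridge.
A bridge has $f=t$, and $f(H)=f(H\setminus e)+f(H/e)$ if $e$ is neither a
loop nor a bridge. For loopless $H$, the order of $f(H)$ at $t=0$ is $b(H)$
\cite{crapo}. A connected graph with $m$ nodes has the chromatic polynomial
$P_H(\lambda)=(-1)^{m-1}\lambda\,\chi_H(1-\lambda,0)$. In particular, gluing
two graphs along an edge gives the product of their values of $f$, divided
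by $t$.

From now on $D$ is strongly alternating, with $c$ crossings and at least one
vertex. The diagram $D'$ is ambient isotopic to $D$ and has $c'\leq c$
crossings. Let $\beta_v$ and $\tau$ be as in Lemma \ref{ladder}. Filling $D$
with positive crossings gives a non-split link, which is also a filling of
$D'$. Hence $D'$ is connected. The vertices with non-empty ladder are
divided into three sets:
\begin{quote}
$I$: the ladder is negative and its first step is parallel,\\
$J$: the ladder is negative and its first step is in series,\\
$K$: the ladder is positive.
\end{quote}
Let $d(I)$, $d(J)$, $d(K)$ be the total lengths of the corresponding
ladders. Switching all crossings of both diagrams and interchanging the
colours replaces $G$ by $G^*$ and $\tau$ by $-\tau$, interchanges $I$ and
$J$, and preserves $K$. By this {\em duality}, every statement on $J$ has a
counterpart for $I$.

\begin{dfn}
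A {\em test pair} $L=D(Q_v)$, $L'=D'(R_v)$ is obtained as follows. For
$v\in I\cup K$, the tangle $R_v$ is one crossing with the sign of $\beta_v$,
and $Q_v=\beta_v(R_v)$. For every other vertex, $Q_v$ is a positive crossing
or one of the two smoothings, and $R_v=\beta_v^{-1}(Q_v)$.
\end{dfn}

\begin{lemma}
\label{equal}
It is $c'=c$ and $K=\emptyset$. Every test pair satisfies
$\phi_L=t^\tau\phi_{L'}\neq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{ladder}, every test pair satisfies
\[ \Lambda_L=a^\tau\Lambda_{L'},\qquad
n(L)-n(L')=c-c'+d(I)+d(K)-d(J). \]
The negative edges of $L$ form the networks $Q_v$, $v\in I$. These have no
bridges, because their first step is parallel. Contracting them amounts to
contracting $I$ in $G$, and by (\ref{strong}) no loop arises. So
$\phi_L\neq0$ by Theorem \ref{critical}.

Take the test pair without smoothings, for which $L'$ is connected. Then
$\Lambda_{L'}$ has a term with $r+s=n(L)-\tau$, and therefore
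$n(L)-\tau\leq n(L')$. This inequality and its dual read
\[ c-c'+d(I)+d(K)-d(J)\leq\tau,\qquad c-c'+d(J)+d(K)-d(I)\leq-\tau. \]
Their sum gives $c-c'+d(K)\leq0$. Hence $c'=c$, $K=\emptyset$, and both
inequalities are equalities. So $n(L)-n(L')=\tau$ for every test pair, which
gives the last claim.
\end{proof}

Fix $v\in J$, and fix the fillings of the other vertices in a test pair. Let
$H$ arise from $G/I$ by the deletions and contractions chosen in this way.
By (\ref{strong}), $v$ is neither a loop nor a bridge of $H$, and $H$ and
$H/v$ are loopless. Let $(L_1,L_1')$ be the test pair in which $v$ is
contracted, and $(L_2,L_2')$ the one with $Q_v=[1]$. The vertices form a
forest in $G$, so the negative edges of $L_1$ and $L_2$ have the same
blocks.

The first step of $\beta_v$ is a negative series step. So the innermost part
of $R_v$ is a positive crossing $y$ in $L_1'$, and two positive crossings in
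series in $L_2'$. Colour these diagrams accordingly, and suppose that they
are connected. Let $H_1'$ and $H_2'$ be their Tait graphs with the negative
edges contracted. Then $H_2'$ is $H_1'$ with $y$ subdivided. Theorem
\ref{critical} and Lemma \ref{equal} give
\begin{equation}
\label{ratio}
\frac{f(H)}{f(H/v)}=\frac{f(H_2')}{f(H_1')},
\end{equation}
and none of the four polynomials vanishes.

\begin{lemma}
\label{separate}
For every $v\in J$ there is a node of $G/I$, different from the ends of $v$,
that separates these ends in $(G/I)\setminus v$.
\end{lemma}

\begin{proof}
Smooth none of the other vertices. Then $H=G/I$, and $L_1'$, $L_2'$ are
connected. The edge $y$ is not a loop of $H_1'$. If it were a bridge,
(\ref{ratio}) would give $f(H\setminus v)=(t-1)f(H/v)$, which is false at
$t=1$. Hence $f(H_2')=f(H_1')+t\,f(H_1'\setminus y)$, and (\ref{ratio})
becomes
\[ \frac{f(H\setminus v)}{f(H/v)}
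=t\cdot\frac{f(H_1'\setminus y)}{f(H_1'\setminus y)+f(H_1'/y)} . \]
All coefficients are non-negative, so the right-hand side vanishes at $t=0$.
Thus $f(H\setminus v)$ has larger order than $f(H/v)$, and hence than their
sum $f(H)$. This means $b(H\setminus v)>b(H)$. Therefore a path in
$H\setminus v$ between the ends of $v$ runs through more than one block.
\end{proof}

For $v\in J$ let $\ell_v$ be the number of series steps at the beginning of
$\beta_v$, increased by one if $\beta_v$ contains a parallel step. For
$v\in I$ the number $\ell_v$ is defined dually.

\begin{lemma}
\label{chain}
Let $D'$ be strongly alternating, too, and let $v\in J$. Then
$\ell_v\geq2$. Let $H$ arise from $G/I$ by deleting or contracting any
vertices other than $v$. Then a shortest path in $H\setminus v$ between the
ends of $v$ has $\ell_v$ edges, and they lie in different blocks of
$H\setminus v$.
\end{lemma}

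\begin{proof}
All fillings of $D'$ that occur are connected, so (\ref{ratio}) is
available. Apply Lemma \ref{equal} to the inverse isotopy, whose ladders are
the $\beta_w^{-1}$. It shows that $\beta_v^{-1}$ and the crossings of $D'$
have opposite signs. So the crossings of $D'$ are negative in the colouring
chosen above. By (\ref{strong}) they connect all nodes of the Tait graph of
$D'$. Hence $H_j'$ is the one-point union of a graph that does not depend on
$j$ and the network $R_v$ with its terminals identified.

Put $\ell=\ell_v$, and let $C_m$ be the cycle with $m$ edges. If $\beta_v$
has only series steps, the closed network is $C_\ell$ for $j=1$ and
$C_{\ell+1}$ for $j=2$. Otherwise the initial series steps and the first
parallel step form these same cycles, and the rest of the network is glued
to them along that parallel edge. In both cases $\ell\geq2$, because $H_1'$
has no loop, and
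\begin{equation}
\label{cycle}
\frac{f(H)}{f(H/v)}=\frac{f(C_{\ell+1})}{f(C_\ell)}.
\end{equation}
It follows that $f(H\setminus v)/f(H)=t^\ell/(t+\ldots+t^\ell)$. So
$b(H\setminus v)-b(H)=\ell-1$, and every path between the ends of $v$ runs
through exactly $\ell$ blocks of $H\setminus v$.

It remains to find a path with $\ell$ edges. Let $H$ have $m$ nodes, and let
a shortest path have $\delta$ edges. Put
$Z=\sum(-1)^{|A|}\lambda^{\kappa(A)}$, where $A$ runs through the edge sets
of $H\setminus v$ that connect the ends of $v$, and $\kappa(A)$ is the number
of components of the spanning subgraph $A$. Then $\deg Z\leq m-\delta$.
Whitney's expansion of the chromatic polynomial gives
\[ \lambda P_{H/v}-P_{H\setminus v}=(\lambda-1)Z. \]
So $Z/P_{H\setminus v}$ is determined by the ratio (\ref{cycle}). It
therefore has the same value as for $H=C_{\ell+1}$, namely
$(1-\lambda)^{-\ell}$. Comparing degrees yields $\delta\leq\ell$.
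\end{proof}

\section{Proof of Theorem \ref{main}}
\label{proofone}

Keep the notation of section \ref{outer}. Let $M$ be the link diagram with
Tait graph $(G/I)\setminus J$, in which the remaining vertices have become
positive crossings. By (\ref{strong}) it is connected and reduced, so its
closed faces are disks. Each smoothed vertex is recorded by a {\em chord}
that joins the two strands of the smoothing. The $J$-chords lie in white
faces, the $I$-chords lie in black faces, and all chords are disjoint.
Identify every closed face with a round disk in which the chords are
straight.

A {\em neck} is a simple closed curve that meets $M$ transversally in two
ordinary points, different from the ends of the chords. It runs through one
black and one white face. It {\em separates} a chord if the ends of that
chord lie on different sides. A neck can be made straight in both faces
without moving its two points on $M$. It then crosses exactly the chords that
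it separates, once each.

\begin{dfn}
A neck is {\em private} for $v\in J$ if it separates $v$ and no other
$J$-chord, and no end of $v$ lies on the boundary of its black face. Private
necks for elements of $I$ are defined dually.
\end{dfn}

\begin{lemma}
\label{neck}
Every $v\in J$ has a private neck. If such a neck separates $j$ of the
$I$-chords, then $D$ has a cut with $v$ as the only vertex on one arc and
with $j$ vertices on the other arc.
\end{lemma}

\begin{proof}
Let $s$ be the node given by Lemma \ref{separate}. It is a black face of $M$.
The boundary of each of the two faces of $G/I$ at $v$ contains a path between
the ends of $v$ that avoids $v$, so both faces are incident with $s$. A curve
that leaves $s$ through one of them, crosses $v$, and returns through the
other is a private neck.

Straighten a private neck and restore the vertices. The resulting curve passes
through the vertices whose chords it crossed. Each side contains a whole black
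face of $M$, namely one at an end of $v$, and hence a block of
$(G/I)\setminus J$. This block contains a cycle, and so by (\ref{strong}) a
crossing of $D$. Thus the curve is a cut.
\end{proof}

\begin{lemma}
\label{disjoint}
The private necks $\gamma_v$, $v\in J$, can be chosen straight and pairwise
disjoint.
\end{lemma}

\begin{proof}
Choose straight private necks in general position with the least total number
of intersections. Suppose that $\gamma_v$ and $\gamma_w$ meet. They meet at
most once in each face, so they run through the same two faces and meet
exactly twice. Each of the four complementary regions is bounded by a neck in
these faces.

The chord $v$ crosses only $\gamma_v$, and the chord $w$ crosses only
$\gamma_w$. So one region contains an end of both, and its two neighbours
contain the other end of $v$ and the other end of $w$, respectively. The
boundaries of these two neighbours are private for $v$ and $w$, and together
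they make up $\gamma_v\cup\gamma_w$. After straightening they are disjoint,
and their total number of intersections with any other $\gamma_u$ has not
grown. This contradicts minimality.
\end{proof}

Now let $D$ satisfy the assumptions of Theorem \ref{main}, and suppose that
$I\cup J\neq\emptyset$. By Lemma \ref{neck} and its dual, every private neck
separates at least three chords of the other kind. In particular, neither $I$
nor $J$ is empty.

Choose disjoint necks $\gamma_v$, $v\in J$, as in Lemma \ref{disjoint}. Their
complementary regions, the {\em $J$-regions}, are the nodes of a tree whose
edges are the necks. The degree of a region equals the number of ends of
$J$-chords in it. Independently choose disjoint necks $\gamma_w$, $w\in I$,
with their tree of {\em $I$-regions}, and put the two families in general
position. Let the trees of $J$-regions and of $I$-regions have $p$ and $q$
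leaves, respectively.

A leaf of the first tree is a disk $B$ that contains exactly one end of a
$J$-chord $v$. Any neck $\gamma_w$, $w\in I$, that meets $\partial B$ crosses
$B$ in one arc, from the black to the white part of $\partial B$. These arcs
are disjoint. They divide $B$ into disks, each bounded by a neck in the same
two faces as $\partial B$. Let $B'$ be the disk that contains the end of $v$.
Its boundary is private for $v$, so $B'$ contains at least three ends of
$I$-chords.

No neck $\gamma_w$, $w\in I$, lies in the interior of $B'$, for it would
separate at most one $J$-chord. Hence this interior lies in a single
$I$-region, which has degree at least three. The $p$ disks $B'$ have disjoint
interiors. Summing over the $I$-regions $\rho$ of degree at least three gives
\[ 3p\;\leq\;\sum_\rho\deg\rho\;\leq\;3\sum_\rho(\deg\rho-2)\;=\;3(q-2). \]
So $p\leq q-2$, and by duality $q\leq p-2$. This is a contradiction.

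Thus $I=J=\emptyset$, and $K=\emptyset$ by Lemma \ref{equal}. All ladders are
empty, so $D'$ is rigid vertex isotopic to $D$. Theorem \ref{rigid} completes
the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{second}}
\label{prooftwo}

Let $D$ and $D'$ be strongly alternating, and let $D$ be prime. By Lemma
\ref{equal} they have the same number of crossings, so section \ref{outer}
applies. For $w\in J$ put $\Gamma=G$ and $O=I$. For $w\in I$ put $\Gamma=G^*$
and $O=J$. A {\em short cycle} for $w$ is a cycle of $\Gamma$ that consists of
$w$, exactly $\ell_w$ crossings, and possibly some elements of $O$.

Lemma \ref{chain}, with all other vertices of $\Gamma/O$ deleted, shows that
short cycles exist. With all of them contracted, it shows that
\begin{equation}
\label{girth}
\mbox{every cycle of $\Gamma$ through $w$ contains at least $\ell_w$ crossings.}
\end{equation}
The distance condition is not preserved by flypes, so the induction uses a
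weaker one.

\begin{dfn}
The pair $(D,D')$ is {\em separated} if, for every $w\in I\cup J$, the graph
$\Gamma\setminus w$ has $\ell_w$ blocks and no short cycle for $w$ contains an
element of $O$.
\end{dfn}

This condition depends only on the ladders and on the cycles of $G$, so it is
preserved by flypes of $D$.

\begin{lemma}
\label{start}
Under the assumptions of Theorem \ref{second}, the pair $(D,D')$ is separated.
\end{lemma}

\begin{proof}
By duality let $w\in J$, and put $\ell=\ell_w$. By Lemma \ref{chain} there are
nodes $s_0,\ldots,s_\ell$ of $G/I$ such that $s_0$ and $s_\ell$ are the ends of
$w$, and each of the others separates these ends in $(G/I)\setminus w$. All of
them lie on the boundary of a face at $w$, which is a white face of $D$ at $w$.

Suppose that some $s_i$ arises by contracting a tree with at least one edge.
Then a node of this tree lies on the boundary of that face, and it is an end of
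some $u\in I$. So a black face at $u$ is adjacent to a white face at $w$. This
is impossible, since $u$ and $w$ lie on cuts by Lemma \ref{neck} and its dual.

Hence the $s_i$ are nodes of $G$ that meet no element of $I$, and
$s_1,\ldots,s_{\ell-1}$ separate the ends of $w$ in $G\setminus w$. A short
cycle passes through all $s_i$ and has exactly one crossing between any two
consecutive ones. So it contains no element of $I$. Since $G$ is 2-connected,
every block of $G\setminus w$ contains an edge of this cycle, and
$b(G\setminus w)=\ell$.
\end{proof}

\begin{lemma}
\label{step}
Let $(D,D')$ be separated, and let $v\in I\cup J$. Then flypes and one transfer
at $v$ transform $D$ into a diagram $D_1$ such that $(D_1,D')$ is separated,
its ladder at $v$ is empty, and its other ladders are those of $(D,D')$.
\end{lemma}

\begin{proof}
By duality let $v\in J$, and put $\ell=\ell_v$. The graph $G\setminus v$ is a
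chain of $\ell$ blocks. A short cycle provides a crossing $x_i$ joining the two
terminals of the $i$-th block. After flyping each $x_i$ to the bottom of its
block, $G$ has the form (\ref{shapes}). Perform the transfer. By Lemma
\ref{transfer} the result $D_1$ is prime and strongly alternating. The other
vertices keep their ladders, and also their membership in $I$ or $J$, because
the colouring inside each $S_i$ is carried along.

{\em The ladder at $v$ becomes empty.} This is clear if $\beta_v$ has only
series steps, since then it is the ladder of the transfer. Otherwise $\beta_v$
begins with $\ell-1$ series steps, followed by a parallel step. In the
coordinates of Lemma \ref{ladder}, the Farey edge of $D_1$ is
$\{-\ell,\infty\}$, and the path from there to the edge of $D'$ first moves to
$\{-\ell,-\ell+1\}$. This step does not keep the slope $\infty$, which is the
contraction of $v$ in $G_1$. So it is a series step for $G_1$, and it is
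negative by Lemma \ref{equal}. Then Lemma \ref{separate} applies to $v$ and the
pair $(D_1,D')$. But the branches $S_1+x_1$ and $S_2+x_2$ give two internally
disjoint paths between the ends of $v$, also after contracting $I$. This is a
contradiction.

{\em The new pair is separated.} Let $w\neq v$ belong to $I\cup J$, and let it
lie in $S_i$. Let $\Gamma$ and $\Gamma_1$ be the graphs associated with $w$ for
$D$ and $D_1$. Both consist of the same network $S$, which is $S_i$ or its
dual, and of an outer network attached to the terminals of $S$. Let $C$ be a
short cycle for $w$ in $\Gamma_1$. It does not contain $v$, whose ladder is now
empty. Suppose that $C$ is not contained in $S$.

If $w\in J$, then $\Gamma_1=G_1$, and $C$ runs through $x_i$ and through
another branch $S_j+x_j$. Replacing that branch by $v$ gives a cycle through
$w$ with fewer than $\ell_w$ crossings. This contradicts (\ref{girth}) for
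$D_1$.

If $w\in I$, then $\Gamma_1=G_1^*$, where $x_i$ is parallel to $S$ and every
other path through the outer network contains $v$. So $x_i$ is the only edge of
$C$ outside $S$. In $\Gamma=G^*$ the edges $x_i$ and $v$ form a path between
the terminals of $S$. Hence $C\cup\{v\}$ is a short cycle for $w$ in $\Gamma$
that contains $v\in J$. This is impossible, since $(D,D')$ is separated.

Thus $C$ lies in $S$. It is then a short cycle in $\Gamma$, so it consists of
$w$ and crossings only. The $\ell_w-1$ nodes that separate the ends of $w$ in
$\Gamma\setminus w$ lie on $C$, and so they belong to $S$. They also separate
these ends in $\Gamma_1\setminus w$, because a path through the new outer
network can be rerouted through the old one. As $\Gamma_1$ is 2-connected and
$C\setminus w$ has $\ell_w$ edges, it follows that
$b(\Gamma_1\setminus w)=\ell_w$.
\end{proof}

By Lemma \ref{start}, Lemma \ref{step} can be applied to the elements of
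$I\cup J$ one after another. The outcome is a prime, strongly alternating
diagram for which all ladders are empty. It is rigid vertex isotopic to $D'$
and has the same number of crossings, so Theorem \ref{rigid} connects it with
$D'$ by flypes. This proves Theorem \ref{second}.

\begin{thebibliography}{99}

\bibitem{crapo} H.H. Crapo, A higher invariant for matroids, {\em J. Combin.
Theory} {\bf 2} (1967), 406--417.

\bibitem{giam} A. Giambrone, Sigma-adequate link diagrams and the Tutte
polynomial, arXiv:1607.04244.

\bibitem{kauf87} L.H. Kauffman, State models and the Jones polynomial,
{\em Topology} {\bf 26} (1987), 395--407.

\bibitem{kauf89} L.H. Kauffman, Invariants of graphs in three-space,
{\em Trans. Amer. Math. Soc.} {\bf 311} (1989), 697--710.

\bibitem{kauf90} L.H. Kauffman, An invariant of regular isotopy,
{\em Trans. Amer. Math. Soc.} {\bf 318} (1990), 417--471.

\bibitem{kl} L.H. Kauffman and S. Lambropoulou, On the classification of
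rational tangles, arXiv:math/0311499.

\bibitem{kin1} T. Kindred, A geometric proof of the flyping theorem,
arXiv:2008.06490.

\bibitem{kin2} T. Kindred, The virtual flyping theorem, arXiv:2210.03720.

\bibitem{lt} W.B.R. Lickorish and M.B. Thistlethwaite, Some links with
non-trivial polynomials and their crossing-numbers, {\em Comment. Math. Helv.}
{\bf 63} (1988), 527--539.

\bibitem{mcm} B.D. McKay and J. Meier, A census of alternating tangles,
arXiv:2611.25042.

\bibitem{mena} W. Menasco, Closed incompressible surfaces in alternating knot
and link complements, {\em Topology} {\bf 23} (1984), 37--44.

\bibitem{flype} W. Menasco and M. Thistlethwaite, The classification of
alternating links, {\em Ann. of Math.} {\bf 138} (1993), 113--171.

\bibitem{mura} K. Murasugi, Jones polynomials and classical conjectures in knot
theory, {\em Topology} {\bf 26} (1987), 187--194.

\bibitem{saw} J. Sawollek, Tait's flyping conjecture for 4-regular graphs,
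arXiv:math/9806119.

\bibitem{alt} J. Sawollek, Alternating diagrams of 4-regular graphs in 3-space,
{\em Topology Appl.} {\bf 93} (1999), 261--273.

\bibitem{sund} C. Sundberg and M. Thistlethwaite, The rate of growth of the
number of prime alternating links and tangles, {\em Pacific J. Math.}
{\bf 182} (1998), 329--358.

\bibitem{span} M.B. Thistlethwaite, A spanning tree expansion of the Jones
polynomial, {\em Topology} {\bf 26} (1987), 297--309.

\bibitem{this} M.B. Thistlethwaite, Kauffman's polynomial and alternating
links, {\em Topology} {\bf 27} (1988), 311--318.

\bibitem{adeq} M.B. Thistlethwaite, On the Kauffman polynomial of an adequate
link, {\em Invent. Math.} {\bf 93} (1988), 285--296.

\end{thebibliography}
\end{document}
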